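\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{rem}{Remark}

\title{A short proof that trees with two branch vertices are determined by their chromatic symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley asked whether non-isomorphic trees always have different chromatic symmetric functions. Wang, Yu, and Zhang settled the case of trees with exactly two vertices of degree at least 3. We give a short, self-contained proof of their theorem. The twigs at each of the two vertices are encoded by a polynomial, and a single count of subtrees reveals both the product and the sum of these two polynomials. The proof also shows that the subtree polynomial, a weaker invariant, distinguishes each such tree from all other trees.
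\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A graph $G$ has vertex set $V(G)$, edge set $E(G)$, and {\it order} $|G|=|V(G)|$, and we put $e(G)=|E(G)|$. A {\it subtree} of a tree is a nonempty connected subgraph, possibly a single vertex. A {\it branch vertex} is a vertex of degree at least 3.

The {\it chromatic symmetric function} of $G$, due to Stanley \cite{Stanley}, is
$$X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},$$
where $\kappa$ runs over the maps $V(G)\to\{1,2,\dots\}$ that give adjacent vertices different values. (Parallel edges would have no effect on $X_G$, and a loop would make it zero, which is why we take graphs to be simple.) A question in \cite{Stanley} has become known as the following conjecture.

\begin{conj}\label{conj}
If $T$ and $F$ are trees with $X_T=X_F$, then $T\cong F$.
\end{conj}

Conjecture \ref{conj} has been verified for trees of order at most 29 \cite{HJ}, for trees with one branch vertex \cite{MMW}, for caterpillars \cite{AZ,LS}, and for trees of diameter at most 5 \cite{GOT}. Our subject is the following result.

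\begin{thm}[Wang, Yu, and Zhang \cite{WYZ}]\label{main}
Let $T$ be a tree with exactly two vertices of degree at least 3. Then every graph $F$ satisfying $X_F=X_T$ is isomorphic to $T$.
\end{thm}

The only earlier proof we know is the one in \cite{WYZ}. It relies on deletion-contraction for weighted graphs, differentiation with respect to power sums, the irreducibility of $X_G$ for connected $G$, and results of Martin, Morin, and Wagner \cite{MMW} and of Crew \cite{Crew} on the subtree polynomial. It also needs a reconstruction lemma for pairs of spiders, and a case analysis of the sizes and shapes of the two ends of $T$.

The proof below assumes only the expansion of $X_G$ in the power-sum basis, and it treats all trees $T$ at once. In Section 2, we extract a generating function $D_T$ for subtrees from $X_T$, and we encode partitions by polynomials. In Section 3, we write $D_T$ in terms of the product and the sum of two such polynomials, and deduce Theorem \ref{main}. In Section 4, we note a consequence for the subtree polynomial.

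\section{Preliminaries}

We regard a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ as a multiset of positive integers. We write $l(\lambda)$ for its number of parts, and $\lambda\cup\mu$ for the partition formed by the parts of $\lambda$ and of $\mu$ together, with multiplicities added. Let $p_k=\sum_i x_i^k$ and $p_\lambda=p_{\lambda_1}\cdots p_{\lambda_l}$. As $\lambda$ runs over the partitions of $n$, the $p_\lambda$ form a basis of the space $\varLambda_n$ of homogeneous symmetric functions of degree $n$ over $\mathbb{Q}$. Stanley \cite[Theorem 2.5]{Stanley} showed that
\begin{equation}\label{eq-p}
X_G=\sum_{A\subseteq E(G)}(-1)^{|A|}p_{\pi(A)},
\end{equation}
where $\pi(A)$ lists the orders of the components of $(V(G),A)$. This is inclusion-exclusion, since $p_{\pi(A)}$ enumerates the colorings in which every edge of $A$ is monochromatic.

Let $H$ be a subtree of a tree $T$. An edge of $T$ {\it leaves} $H$ if it has exactly one end in $H$. Let $d(H)$ be the number of such edges, and let
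$$D_T=D_T(x,y)=\sum_{H}x^{e(H)}y^{d(H)},$$
summed over all subtrees $H$ of $T$. This polynomial was introduced, up to a factor $x$, in \cite[Section 4]{WYZ}. There it is shown to be determined by $X_T$, but it plays no part in the proof of Theorem \ref{main}. We reprove that fact by a double count of the kind used in \cite[Section 3]{AMWZ} and \cite[Section 2]{LT}.

\begin{lem}\label{lem-D}
Let $T$ be a tree of order $n\ge2$, and let $F$ be a graph with $X_F=X_T$. Then $F$ is a tree and $D_F=D_T$.
\end{lem}

\begin{proof}
Since $X_F$ has degree $|F|$, we have $|F|=n$. By \eqref{eq-p}, comparing the coefficients of $p_2p_1^{n-2}$ gives $e(F)=e(T)=n-1$. Also $p_n$ occurs in $X_T$, and it does not occur for a disconnected graph. So $F$ is a tree.

Define a linear map $\varphi:\varLambda_n\to\mathbb{Q}[x,y]$ by
$$\varphi(p_\lambda)=(-1)^{n-l(\lambda)}\sum_{i=1}^{l(\lambda)}x^{\lambda_i-1}(y-1)^{n-l(\lambda)-(\lambda_i-1)}.$$
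For $A\subseteq E(T)$ we have $|A|=n-l(\pi(A))$, and each component $H$ of $(V(T),A)$ has $e(H)=|H|-1$. So \eqref{eq-p} gives
$$\varphi(X_T)=\sum_{(A,H)}x^{e(H)}(y-1)^{|A|-e(H)},$$
summed over the pairs in which $H$ is a component of $(V(T),A)$. For a fixed subtree $H$, the sets $A$ that occur consist of $E(H)$ and an arbitrary subset of the $n-1-e(H)-d(H)$ edges with no end in $H$. By the binomial theorem,
$$\varphi(X_T)=\sum_Hx^{e(H)}y^{n-1-e(H)-d(H)}.$$
Thus the coefficient of $x^iy^j$ in $D_T$ is that of $x^iy^{n-1-i-j}$ in $\varphi(X_T)$. The same holds for $F$, so $D_F=D_T$.
\end{proof}

For a positive integer $a$ and a partition $\alpha$, let
$$g_a=1+x+\dots+x^{a-1}\qquad\text{and}\qquad W_\alpha=\prod_{a\in\alpha}(x^a+yg_a).$$
Then $W_\alpha W_\beta=W_{\alpha\cup\beta}$. By the {\it leading term} of an element of $\mathbb{Z}[x,y]$ we mean its leading term as a polynomial in $y$ over $\mathbb{Z}[x]$.

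\begin{lem}\label{lem-W}
The leading term of $x^mW_\alpha$ determines both the integer $m\ge0$ and the partition $\alpha$.
\end{lem}

\begin{proof}
The leading term is $y^{l(\alpha)}x^m\prod_{a\in\alpha}g_a$. It shows $l(\alpha)$, and its lowest power of $x$ is $x^m$. So we know
$$(1-x)^{l(\alpha)}\prod_{a\in\alpha}g_a=\prod_{a\in\alpha}(1-x^a).$$
The lowest nonconstant term of this product is $-cx^b$, where $b$ is the smallest part of $\alpha$ and $c$ is its multiplicity. Dividing by $(1-x^b)^c$ and repeating, we find all the parts.
\end{proof}

\section{Trees with two branch vertices}

Let $T$ be a tree with exactly two branch vertices $u$ and $v$. It is the union of the path from $u$ to $v$, called the {\it trunk}, and of paths running from $u$ or $v$ to the leaves, called the {\it twigs}. Let $m\ge1$ be the number of edges in the trunk. Let $\alpha$ and $\beta$ be the partitions listing the numbers of edges in the twigs at $u$ and at $v$, respectively. Then $l(\alpha),l(\beta)\ge2$, and $T$ is determined up to isomorphism by $m$ and the unordered pair $\{\alpha,\beta\}$.

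\begin{lem}\label{lem-formula}
With this notation,
\begin{equation}\label{eq-D}
D_T=x^m\,W_\alpha W_\beta+yg_m\,(W_\alpha+W_\beta)+R,
\end{equation}
where $R$ has degree at most 2 in $y$ and depends only on $m$ and $\alpha\cup\beta$.
\end{lem}

\begin{proof}
Consider a twig at $u$ with $a$ edges. A subtree $H$ containing $u$ either contains all of these edges, or contains just the first $i$ of them for some $0\le i<a$, in which case the next one leaves $H$. So this twig contributes the factor $x^a+yg_a$. The choices on different twigs are independent, so the twigs at $u$ together contribute $W_\alpha$. Likewise, the twigs at $v$ contribute $W_\beta$ when $H$ contains $v$.

The subtrees containing both $u$ and $v$ contain the whole trunk, and give $x^mW_\alpha W_\beta$. A subtree containing $u$ but not $v$ contains just the first $i$ edges of the trunk for some $0\le i<m$, and the next one leaves it. These subtrees give $yg_mW_\alpha$. Symmetrically, those containing $v$ but not $u$ give $yg_mW_\beta$.

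Let $R$ be the contribution of the subtrees of $T-\{u,v\}$. This forest consists of one path of order $a$, ending in a leaf of $T$, for each part $a$ of $\alpha\cup\beta$, together with the path formed by the $m-1$ interior vertices of the trunk. A subpath $H$ of one of these paths has $d(H)=1$ if it contains a leaf of $T$, and $d(H)=2$ otherwise. So $R$ has the stated properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Lemma \ref{lem-D}, $F$ is a tree and $D_F=D_T$. Since $D_T(0,y)=\sum_{w\in V(T)}y^{\deg w}$, and similarly for $F$, the tree $F$ also has exactly two branch vertices. It therefore suffices to recover $m$ and $\{\alpha,\beta\}$ from the polynomial \eqref{eq-D}.

The first summand of \eqref{eq-D} has degree $l(\alpha)+l(\beta)$ in $y$. The other two have degree at most $1+\max\{l(\alpha),l(\beta)\}$, which is smaller because $l(\alpha),l(\beta)\ge2$. So $D_T$ has the same leading term as $x^mW_{\alpha\cup\beta}$, and Lemma \ref{lem-W} recovers $m$ and $\alpha\cup\beta$.

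We now know $g_m$, $R$, and the product $W_\alpha W_\beta=W_{\alpha\cup\beta}$. Hence \eqref{eq-D} gives the sum $W_\alpha+W_\beta$. We therefore know the quadratic
$$z^2-(W_\alpha+W_\beta)z+W_\alpha W_\beta=(z-W_\alpha)(z-W_\beta)$$
over the integral domain $\mathbb{Z}[x,y]$, and with it the unordered pair of roots $\{W_\alpha,W_\beta\}$. By Lemma \ref{lem-W}, these determine $\{\alpha,\beta\}$.
\end{proof}

\begin{rem}
That $m$ and $\alpha\cup\beta$ can be recovered is a special case of a theorem of Crew \cite[Theorem 3]{Crew}. Our use of the leading term is a generating function version of Crew's count of the subtrees with the most leaves. Enumerating rooted subtrees by a product over branches is standard; see \cite{CG,GM}. Sorting subtrees by which of $u$ and $v$ they contain is used in \cite{Seg} to find their total number. Lin \cite[Proposition F.6]{Lin} uses products over the branches at the two ends of an edge to reconstruct certain trees from a different invariant.
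\end{rem}

\section{The subtree polynomial}

The {\it subtree polynomial} $S_T$ of a tree $T$ enumerates its subtrees by their numbers of edges and of leaf edges \cite{CG,MMW}. Aliste-Prieto, Martin, Wagner, and Zamora \cite[Section 4]{AMWZ} proved that $S_T$ and $D_T$ determine each other for every tree $T$. After its first sentence, the proof of Theorem \ref{main} uses only that $F$ is a tree with $D_F=D_T$. So it also gives the following.

\begin{coro}\label{cor}
Let $T$ be a tree with exactly two branch vertices. If $F$ is a tree with $D_F=D_T$, or equivalently with $S_F=S_T$, then $F\cong T$.
\end{coro}

Corollary \ref{cor} fails for three branch vertices. Take a path of order 5 and attach to its vertices, in order, either $1,1,0,2,2$ or $1,2,1,0,2$ new leaves. The two resulting trees have three branch vertices each and are not isomorphic, but they have the same subtree polynomial; see \cite{EG} and \cite[Sections 2.2 and 2.3]{AMWZ}.

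\end{document}
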